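\documentclass[11pt,a4paper]{report}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fo}{\mathfrak{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rate}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{\bf A strong converse for postselected distillation\\ and the exact threshold for Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
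\maketitle

\chapter*{Introduction}

In the usual theory of entanglement distillation, two distant parties convert copies of a noisy state into a nearly maximally entangled one, and they are required to succeed with probability close to one \cite{BDSW}. Postselection removes this requirement. The parties may discard almost all their attempts, and only the quality of the state they keep is taken into account.

In finite dimensions this freedom has well known limits. A state of full rank can not be purified with arbitrary precision from a fixed number of copies, however small the probability of success \cite{Kent}, \cite{LMP}, \cite{HHH}. Moreover, the dimension itself bounds the entanglement which can be extracted from each copy.

Neither argument applies to the Gaussian states and channels which describe optical communication. Here the dimension is infinite. The converse theorems for bosonic channels \cite{PLOB}, \cite{WTB} control only the product of the fidelity and the probability of success. The general bounds which do not depend on this probability \cite{Regula}, \cite{RLW} require the state to dominate a nonzero separable operator, and an entangled Gaussian state never does \cite{SvL}.

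There is a good reason for this difficulty, since pure loss can be removed completely by postselection \cite{Micuda}, \cite{Winnel}. With thermal noise, the schemes based on noiseless amplification no longer achieve this \cite{Blandino}. Every entangled two mode Gaussian state is distillable \cite{GDCZ}, but the known purification protocols use an unbounded number of copies \cite{Fiurasek}, and the obstructions found in \cite{LundRalph} and \cite{Fiurasek} concern particular filters only. The following problem is thus left open. Which noisy Gaussian states and channels can be purified from finitely many copies, and for which of them is the postselected rate of distillation finite?

The aim of this paper is to prove a converse theorem for arbitrary local operations with arbitrarily small probability of success, and to show that it holds up to the exact threshold. We obtain the following two results.

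\begin{enumerate}
\item Suppose that the covariance matrix of a Gaussian state, with any number of modes, satisfies the matrix inequality (\ref{H}) below. Then the fidelity of $n$ postselected copies with a maximally entangled state of rank $d$ is at most $K^{n}d^{-\theta}$, and its distance from one is at least $e^{-bn}$. In particular, the postselected rate is finite (chapter \ref{ch2}).

\item For one mode channels and two mode states everything depends on a single noise parameter $\varepsilon$, and entanglement disappears at $\varepsilon=1$. The above bounds hold whenever $\varepsilon>\sqrt3/2$. This constant is optimal: if $\varepsilon<\sqrt3/2$, the postselected rate is infinite, and a single copy suffices (chapter \ref{ch3}).
\end{enumerate}

\noindent The value $\varepsilon=\sqrt3/2$ itself is not decided by our arguments.

The paper is organised as follows. Chapter \ref{ch1} contains the definitions, and rewrites the fidelity in terms of a bilinear map with values in a Fock space. In chapter \ref{ch2} we derive the converse theorem from a cubic inequality satisfied by this map. In chapter \ref{ch3} we determine the threshold and give some examples.

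\chapter{Local filters and Gaussian states}\label{ch1}

\section{Local filters in quantum communication}

Scalar products are linear in the second argument. We denote by $\Omega_d=d^{-1/2}\sum_{i=1}^d|i\rangle\otimes|i\rangle$ the maximally entangled vector of $\C^d\otimes\C^d$.

Let $\rho$ be a state on $\mathcal H_A\otimes\mathcal H_B$. A \textbf{local filter} is a pair of bounded operators $K_A:\mathcal H_A\longrightarrow\C^d$ and $K_B:\mathcal H_B\longrightarrow\C^d$. The \textbf{filtered fidelity} of $\rho$ is
\begin{equation}\label{fid}
f_d(\rho)=\sup\frac{\langle\Omega_d,\omega\,\Omega_d\rangle}{\tr\omega},
\qquad \omega=(K_A\otimes K_B)\,\rho\,(K_A\otimes K_B)^*,
\end{equation}
where the supremum is over all the local filters with $\omega\neq0$. The unnormalised output of any postselected protocol of local operations and classical communication is a sum or an integral of such operators $\omega$. Hence its fidelity does not exceed $f_d(\rho)$. If $\rho$ is separable, then $f_d(\rho)\le1/d$.

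For a channel $\Phi$, we let $f_d(\Phi)$ be the supremum of $f_d\big((\mathrm{id}\otimes\Phi)(|\psi\rangle\langle\psi|)\big)$ over all the bipartite inputs $\psi$. The operator $K_A$ can then be absorbed into $\psi$.

\begin{definition}
Let $\mathcal X$ be a bipartite state or a channel. Its \textbf{postselected rate} is
\begin{equation*}
\Rate(\mathcal X)=\sup\Big\{r\ge0\ \Big|\ \lim_{n\to\infty}f_{\lceil2^{rn}\rceil}(\mathcal X^{\otimes n})=1\Big\}.
\end{equation*}
\end{definition}

For a state this is the distillable entanglement under stochastic local operations. For a channel it is the postselected capacity of generating entanglement from parallel uses, with no constraint on the energy. No entanglement is shared in advance; for the assisted postselected capacities we refer to \cite{JRW}.

\section{The Fock space and Gaussian maps}\label{secFock}

The standard facts used in this section can be found in \cite{Folland} and \cite{Holevo}. The \textbf{Fock space} $\Fo_N$ consists of the entire functions on $\C^N$ such that
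\begin{equation*}
\|H\|^2=\int_{\C^N}|H(x)|^2e^{-|x|^2}\dd\mu(x)<\infty,
\end{equation*}
where $\mu$ is the Lebesgue measure divided by $\pi^N$. The monomials $z^a/\sqrt{a!}$ form an orthonormal basis. We write $v\cdot z=\sum_jv_jz_j$ and $e_v(z)=e^{v\cdot z}$, so that $\langle e_w,e_v\rangle=e^{\langle w,v\rangle}$. The vectors $e_v$ are linearly independent, and their linear span $\E_N$ is dense in $\Fo_N$.

The Weyl operators
\begin{equation*}
(D_xH)(z)=H(z+x)\,e^{-\bar x\cdot z-|x|^2/2}\qquad x\in\C^N
\end{equation*}
are unitary, and they satisfy the orthogonality relation
\begin{equation}\label{orth}
\int|\langle G,D_xH\rangle|^2\dd\mu(x)=\|G\|^2\|H\|^2 .
\end{equation}
For $0<\varrho<1$ we define the weaker norm $\|H\|_\varrho=\|H(\varrho\,\cdot)\|$. Applying eq.~(\ref{orth}) to the normalised monomials, we get
\begin{equation}\label{local}
\int|(D_xH)(0)|^2\dd\mu(x)=\|H\|^2,\qquad
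\int\|D_xH\|_\varrho^2\dd\mu(x)=\frac{\|H\|^2}{(1-\varrho^2)^N}.
\end{equation}

The norm of a complex quadratic form $P$ on $\C^N$ is $\|P\|=\sup_{z\ne0}2|P(z)|/|z|^2$. It does not change if $P$ is replaced by a direct sum of copies of $P$. If $\|P\|<1$, then diagonalising $P$ by a unitary change of variables one finds $\|e^P\|^2\le(1-\|P\|^2)^{-N/2}$.

We denote by $[\cdot,\cdot]$ the bilinear form on $\Fo_N$ with $[z^a,z^{a'}]=a!\,\delta_{aa'}$. Thus $[G,e_w]=G(w)$ and $[1,U]=U(0)$. Since $[e^P,U]=[e^{P/\varrho^2},U(\varrho\,\cdot)]$, we have
\begin{equation}\label{pair}
\big|[e^P,U]\big|\le\big(1-\|P\|^2/\varrho^4\big)^{-N/4}\,\|U\|_\varrho
\qquad\text{if }\|P\|<\varrho^2 .
\end{equation}

We now fix $k=k_A+k_B$, and we write $v=(\alpha,\beta)\in\C^{k_A}\times\C^{k_B}$.

\begin{definition}
A \textbf{Gaussian map} is a bilinear map $T:\E_{k_A}\times\E_{k_B}\longrightarrow\Fo_k$ of the form
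\begin{equation*}
T(e_\alpha,e_\beta)=e^{q(v)}\,e_{Lv},
\end{equation*}
where $q$ is a complex quadratic form and $L$ is an invertible matrix. Its fidelity is
\begin{equation}\label{fidT}
f_d(T)=\sup\frac{\big\|\sum_{i=1}^dT(F_i,g_i)\big\|^2}{d\sum_{i,j=1}^d\|T(F_i,g_j)\|^2},
\end{equation}
the supremum being over the $F_i\in\E_{k_A}$ and $g_j\in\E_{k_B}$ with nonzero denominator. We denote by $T^{\otimes n}$ the Gaussian map defined by the direct sums of $n$ copies of $q$ and of $L$.
\end{definition}

Let $\rho$ be a Gaussian state on $\Fo_k=\Fo_{k_A}\otimes\Fo_{k_B}$. Its mean can be removed by local displacements, so we assume that it is zero. We write its covariance matrix as
\begin{equation*}
V=\begin{pmatrix}A&C\\ C^T&B\end{pmatrix},
\end{equation*}
normalised so that $V=I$ for the vacuum. A real symmetric matrix $V$ is a covariance matrix if and only if $V+i\sigma\ge0$, where $\sigma=\sigma_A\oplus\sigma_B$ is the symplectic form. By Williamson's theorem, every covariance matrix dominates that of a pure Gaussian state, and $\rho$ is faithful if and only if $V+i\sigma>0$. The Husimi function of $\rho$ is given by
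\begin{equation}\label{husimi}
\langle e_v,\rho\,e_v\rangle=\mathrm{const}\cdot\exp\big(|v|^2-\xi^T(V+I)^{-1}\xi\big),
\end{equation}
where $\xi$ is the real vector with components $\sqrt2\re v_j$, $\sqrt2\im v_j$. The exponent can be written uniquely as $2\re q(v)+\langle v,Mv\rangle$, with $q$ a complex quadratic form and $M$ Hermitian. If $\rho$ is pure, the exponent is pluriharmonic, and so $M=0$.

\begin{lemma}\label{gram}
If $\rho$ is faithful, then $M>0$. The Gaussian map $T$ defined by $q$ and $L=M^{1/2}$ satisfies $f_d(\rho^{\otimes n})=f_d(T^{\otimes n})$ for all $d$ and $n$.
\end{lemma}

\begin{proof}
The kernel $\langle e_w,\rho\,e_v\rangle$ is antiholomorphic in $w$ and holomorphic in $v$, hence it is determined by its diagonal. Therefore
\begin{equation*}
\langle e_w,\rho\,e_v\rangle=\mathrm{const}\cdot\exp\big(\overline{q(w)}+q(v)+\langle w,Mv\rangle\big).
\end{equation*}
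For $v\ne0$, the expectation of $\rho$ in the nonzero vector $e^{-q(v)}e_v-e_0$ is a positive multiple of $e^{\langle v,Mv\rangle}-1$. This proves $M>0$. It follows that $\langle F\otimes g,\rho\,F'\otimes g'\rangle$ is a fixed multiple of $\langle T(F,g),T(F',g')\rangle$.

If $K_A=\sum_i|i\rangle\langle F_i|$ and $K_B=\sum_j|j\rangle\langle g_j|$, the quotients in eqs.~(\ref{fid}) and (\ref{fidT}) then coincide. Since the quotient in eq.~(\ref{fid}) is continuous in the filter, it is enough to take $F_i$ and $g_j$ in dense subspaces. The same argument applies to $\rho^{\otimes n}$.
\end{proof}

\chapter{The strong converse theorem}\label{ch2}

\section{Introduction}

By eq.~(\ref{fidT}), a filter of high fidelity is a family of vectors $H_{ij}=T(F_i,g_j)$ whose diagonal entries are almost equal and whose other entries are almost zero. The norms of $F_i$ and $g_j$ may be arbitrarily large compared with those of the $H_{ij}$, which expresses the fact that the probability of success is unrestricted. So we need a relation which involves only the $H_{ij}$.

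Such a relation appears when three entries are multiplied. The vectors $H_{11}\otimes H_{22}\otimes H_{33}$ and $H_{12}\otimes H_{23}\otimes H_{31}$ are built from the same six functions, paired in two ways which differ by a cyclic permutation. If the noise is strong enough, we will find an analytic function which is controlled by the first vector on one disc and by the second on another. Cyclic permutations of copies are a familiar tool for computing the moments of the partial transpose \cite{Carteret}. Here they act on vectors rather than on states, and the result applies to distillable states as well.

The main theorem is stated in \S\ref{secMain}. The cubic inequality is the subject of \S\ref{secCubic}, and in \S\ref{secInt} we integrate it over the phase space.

\section{Bounds on the filtered fidelity}\label{secMain}

For $\vartheta\in\R$ we introduce the Hermitian matrix
\begin{equation*}
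V_\vartheta=\begin{pmatrix}A&e^{i\vartheta}C\\ e^{-i\vartheta}C^T&B\end{pmatrix}.
\end{equation*}

\begin{theorem}\label{main}
Let $\rho$ be a bipartite Gaussian state with covariance matrix $V$. Suppose there exists a real symmetric matrix $\Sigma$ such that
\begin{equation}\label{H}
\Sigma+i\sigma\ge0,\qquad \Sigma<V_{\pi/3}.
\end{equation}
Then there are constants $K\ge1$, $\theta\in(0,1)$ and $b>0$, depending only on $\rho$, such that for all $n\ge1$ and $d\ge2$
\begin{eqnarray}
f_d(\rho^{\otimes n})&\le&K^n\,d^{-\theta},\label{B1}\\
f_d(\rho^{\otimes n})&\le&1-e^{-bn}.\label{B2}
\end{eqnarray}
\end{theorem}

Some comments are in order before the proof.

\begin{remark}
Eq.~$(\ref{B1})$ gives $\Rate(\rho)\le\theta^{-1}\log_2K$. At every larger rate the fidelity tends to zero exponentially, whatever the probability of success. Eq.~$(\ref{B2})$ says that an error $\delta$ requires at least $b^{-1}\log(1/\delta)$ copies.
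\end{remark}

\begin{remark}
Condition $(\ref{H})$ is preserved by tensor products. We shall see in \S$\ref{secSym}$ that it holds for some distillable states, and that the theorem becomes false if $\pi/3$ is replaced by any smaller positive angle.
\end{remark}

We first translate condition (\ref{H}) into a property of Gaussian maps. For a triple $\bv=(v_1,v_2,v_3)$, with $v_j=(\alpha_j,\beta_j)$, we set
\begin{equation*}
\bv^\sharp=\big((\alpha_1,\beta_2),(\alpha_2,\beta_3),(\alpha_3,\beta_1)\big),
\end{equation*}
and we write $q(\bv)=\sum_jq(v_j)$ and $L\bv=(Lv_1,Lv_2,Lv_3)$.

\begin{definition}
A Gaussian map has the \textbf{cyclic overlap property} if there exist quadratic forms $P$ and $P'$ on $\C^{3k}$, with $\|P\|<1$ and $\|P'\|<1$, such that
\begin{equation}\label{Q}
q(\bv)+P(L\bv)=q(\bv^\sharp)+P'(L\bv^\sharp)\qquad\forall\bv\in\C^{3k}.
\end{equation}
\end{definition}

\begin{lemma}\label{HQ}
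If condition $(\ref{H})$ holds, then $\rho$ is faithful and its Gaussian map has the cyclic overlap property.
\end{lemma}

\begin{proof}
The unitary matrix $e^{i\pi/3}I\oplus I$ commutes with $\sigma$ and conjugates $V$ into $V_{\pi/3}$. Since $V_{\pi/3}+i\sigma>0$, we have $V+i\sigma>0$. So $\rho$ is faithful, and there is a covariance matrix $\Sigma_0<V$.

We identify the phase space of three copies with $\R^{2k}\otimes\R^3$. For a rotation $O$ of $\R^3$, let
\begin{equation*}
V[O]=\begin{pmatrix}A\otimes I&C\otimes O\\ C^T\otimes O^T&B\otimes I\end{pmatrix}.
\end{equation*}
Then $V[I]$ is the covariance matrix of $\rho^{\otimes3}$. If the three $B$ systems are permuted cyclically as in $\bv^\sharp$, the covariance matrix becomes $V[J]$, where $J$ is a cyclic permutation matrix. This $J$ is a rotation by $2\pi/3$ around the axis $(1,1,1)$. Let $O$ be the rotation by $\pi/3$ around the same axis with $O^2=J$, and let $\Pi$ be the projection onto the axis. The matrix
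\begin{equation*}
\Sigma_3=\Sigma_0\otimes\Pi+\Sigma\otimes(I-\Pi)
\end{equation*}
is a covariance matrix. In a complex eigenbasis of $O$ it reads $\Sigma_0\oplus\Sigma\oplus\Sigma$, while $V[O^{\pm1}]$ reads $V\oplus V_{\pm\pi/3}\oplus V_{\mp\pi/3}$. As $\Sigma$ is real, complex conjugation of (\ref{H}) gives $\Sigma<V_{-\pi/3}$. Hence $\Sigma_3<V[O^{\pm1}]$.

Conjugation by the symplectic matrix which rotates the three $B$ systems by $O$ carries $V[O^{-1}]$ to $V[I]$ and $V[O]$ to $V[J]$. Thus there is a covariance matrix strictly smaller than both $V[I]$ and $V[J]$, and we may choose it pure. Let $2\re p(\bv)$ be its exponent in eq.~(\ref{husimi}), with $p$ a complex quadratic form. That exponent is strictly increasing in the covariance matrix. So, for $\bv\ne0$,
\begin{equation*}
2\re p(\bv)<2\re q(\bv)+|L\bv|^2,\qquad
2\re p(\bv)<2\re q(\bv^\sharp)+|L\bv^\sharp|^2 .
\end{equation*}
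Replacing $\bv$ by $e^{it}\bv$, $t\in\R$, we obtain
\begin{equation*}
2|p(\bv)-q(\bv)|<|L\bv|^2,\qquad 2|p(\bv)-q(\bv^\sharp)|<|L\bv^\sharp|^2.
\end{equation*}
The forms defined by $P(L\bv)=p(\bv)-q(\bv)$ and $P'(L\bv^\sharp)=p(\bv)-q(\bv^\sharp)$ have the required properties.
\end{proof}

\begin{proposition}\label{abstract}
If a Gaussian map $T$ has the cyclic overlap property, then eqs.~$(\ref{B1})$ and $(\ref{B2})$ hold with $T$ in place of $\rho$.
\end{proposition}

Theorem \ref{main} follows at once from Lemmas \ref{gram} and \ref{HQ} and Proposition \ref{abstract}. The proof of the proposition occupies the next two sections.

\section{The cubic inequality}\label{secCubic}

We fix a Gaussian map $T$ and forms $P$, $P'$ as in eq.~(\ref{Q}). Given $F_i\in\E_{nk_A}$ and $g_j\in\E_{nk_B}$, we write $H_{ij}=T^{\otimes n}(F_i,g_j)$.

\begin{lemma}\label{origin}
There exist $\varrho,\theta\in(0,1)$ and $C_0\ge1$, depending only on $T$, such that for all $n$ and all $F_i$, $g_j$
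\begin{equation*}
\big|H_{11}(0)H_{22}(0)H_{33}(0)\big|\le C_0^n\,\|U\|_\varrho^{1-\theta}\,\|U'\|_\varrho^{\theta},
\end{equation*}
where $U=H_{11}\otimes H_{22}\otimes H_{33}$ and $U'=H_{12}\otimes H_{23}\otimes H_{31}$.
\end{lemma}

\begin{proof}
Define a third quadratic form by $P''(L\bv^\sharp)=P(L\bv)$. Choose $\lambda$ and $\varrho$ with
\begin{equation*}
\max(\|P\|,\|P'\|)<\lambda<\varrho^2<1 .
\end{equation*}
Then choose $r>1$ and $0<\delta<\min(1,r-1)$ such that
\begin{equation*}
r\|P\|\le\lambda,\qquad\|P'\|+\delta\|P''\|\le\lambda ,
\end{equation*}
and set $C_0=(1-\lambda^2/\varrho^4)^{-3k/4}$. We keep the symbols $P$, $P'$, $P''$ for the direct sums of $n$ copies of these forms. Their norms do not depend on $n$, and eq.~(\ref{Q}) holds for $T^{\otimes n}$.

Since $U\in\E_{3nk}$, the formula $[G,e_w]=G(w)$ defines an entire function
\begin{equation*}
\varphi(\zeta)=[e^{\zeta P},U]\qquad\zeta\in\C ,
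\end{equation*}
with $\varphi(0)=H_{11}(0)H_{22}(0)H_{33}(0)$. We claim that
\begin{equation}\label{identity}
\varphi(\zeta)=[e^{P'+(\zeta-1)P''},U'] .
\end{equation}
Both sides are linear in each of the six functions $F_i$, $g_j$. So we can assume $F_i=e_{\alpha_i}$ and $g_j=e_{\beta_j}$. In this case $U=e^{q(\bv)}e_{L\bv}$ and $U'=e^{q(\bv^\sharp)}e_{L\bv^\sharp}$. The two sides are the exponentials of
\begin{equation*}
q(\bv)+\zeta P(L\bv)\qquad\text{and}\qquad q(\bv^\sharp)+P'(L\bv^\sharp)+(\zeta-1)P(L\bv),
\end{equation*}
and these are equal by eq.~(\ref{Q}).

From eqs.~(\ref{pair}) and (\ref{identity}) we get
\begin{eqnarray*}
|\varphi(\zeta)|&\le&C_0^n\,\|U\|_\varrho\qquad\text{if }|\zeta|\le r,\\
|\varphi(\zeta)|&\le&C_0^n\,\|U'\|_\varrho\qquad\text{if }|\zeta-1|\le\delta .
\end{eqnarray*}
The origin lies in the domain bounded by the circles $|\zeta|=r$ and $|\zeta-1|=\delta$. Consider the harmonic function on this domain which is $0$ on the outer circle and $1$ on the inner one. Its value $\theta$ at the origin lies in $(0,1)$ and does not depend on $n$. The maximum principle for the subharmonic function $\log|\varphi|$, that is, the two constants theorem \cite{Ransford}, now gives the claim.
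\end{proof}

Lemma \ref{origin} concerns a single point of the phase space, whereas the vectors $H_{ij}$ may be spread over an arbitrarily large region. We move it to every other point by covariance. For $x\in\C^{nk}$, let
\begin{equation*}
h_{ij}(x)=|(D_xH_{ij})(0)|,\qquad w_{ij}(x)=\|D_xH_{ij}\|_\varrho .
\end{equation*}

\begin{proposition}[Cubic inequality]\label{cubic}
For all indices $i,j,l$, not necessarily distinct, we have pointwise on $\C^{nk}$
\begin{equation}\label{cub}
h_{ii}\,h_{jj}\,h_{ll}\le C_0^n\,(w_{ii}w_{jj}w_{ll})^{1-\theta}\,(w_{ij}w_{jl}w_{li})^{\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Here $q$ and $L$ denote the data of $T^{\otimes n}$. Fix $x$ and let $(\alpha_0,\beta_0)=v_0=L^{-1}\bar x$. Since $D_xe_w=e^{w\cdot x-|x|^2/2}e_{w-\bar x}$, we have
\begin{equation*}
D_xT^{\otimes n}(e_\alpha,e_\beta)=e^{\ell(v)}\,T^{\otimes n}(e_{\alpha-\alpha_0},e_{\beta-\beta_0}),
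\end{equation*}
where $\ell(v)=q(v)-q(v-v_0)+Lv\cdot x-|x|^2/2$. The function $\ell$ is affine, so it splits as $\ell_A(\alpha)+\ell_B(\beta)$. Define linear maps by
\begin{equation*}
A_xe_\alpha=e^{\ell_A(\alpha)}e_{\alpha-\alpha_0},\qquad B_xe_\beta=e^{\ell_B(\beta)}e_{\beta-\beta_0}.
\end{equation*}
Then $D_xH_{ij}=T^{\otimes n}(A_xF_i,B_xg_j)$ for all $i$ and $j$. It remains to apply Lemma \ref{origin} to the triples $(A_xF_i,A_xF_j,A_xF_l)$ and $(B_xg_i,B_xg_j,B_xg_l)$.
\end{proof}

\section{Proof of Proposition \ref{abstract}}\label{secInt}

Let $K=C_0^{2/3}(1-\varrho^2)^{-k}$. Take $F_1,\dots,F_d$ and $g_1,\dots,g_d$, normalised so that $\sum_{i,j}\|H_{ij}\|^2=d$. The quotient in eq.~(\ref{fidT}) is then $\|H\|^2$, where $H=d^{-1}\sum_iH_{ii}$.

\medskip
\begin{proof}[Proof of eq.~(\ref{B1})]
Let $h(x)=|(D_xH)(0)|$ and $w=\big(d^{-1}\sum_{i,j}w_{ij}^2\big)^{1/2}$. By eq.~(\ref{local}),
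\begin{equation*}
\int h^2\dd\mu=\|H\|^2,\qquad\int w^2\dd\mu=(1-\varrho^2)^{-nk}.
\end{equation*}
We have $h\le d^{-1}\sum_ih_{ii}$ and $d^{-1}\sum_iw_{ii}\le w$. The trace of the cube of a matrix is at most the cube of its Hilbert-Schmidt norm, so
\begin{equation*}
d^{-3}\sum_{i,j,l}w_{ij}w_{jl}w_{li}\le d^{-3/2}w^3 .
\end{equation*}
Averaging eq.~(\ref{cub}) over $i,j,l$ and using H\"older's inequality, we find
\begin{equation*}
h^3\le C_0^n\,(w^3)^{1-\theta}\,(d^{-3/2}w^3)^\theta=C_0^n\,d^{-3\theta/2}\,w^3 .
\end{equation*}
We raise this to the power $2/3$ and integrate. The result is $\|H\|^2\le K^nd^{-\theta}$.
\end{proof}

\begin{proof}[Proof of eq.~(\ref{B2})]
Write $\|H\|^2=1-\delta$, and assume $\delta\le10^{-4}$. We have
\begin{equation*}
\sum_{i\ne j}\|H_{ij}\|^2+\sum_i\|H_{ii}-H\|^2=d\,\delta .
\end{equation*}
Averaging over the pairs of distinct indices, we find a pair, say $(1,2)$, with
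\begin{equation*}
\|H_{12}\|^2+\|H_{21}\|^2+\|H_{11}-H\|^2+\|H_{22}-H\|^2\le2\delta .
\end{equation*}
Thus $\|H_{12}\|\,\|H_{21}\|\le\delta$ and $\|H_{11}-H_{22}\|\le0.02$, while $\|H_{11}\|$ and $\|H_{22}\|$ lie in $[0.98,1.02]$.

Take $(i,j,l)=(1,2,1)$ in eq.~(\ref{cub}), raise to the power $2/3$ and integrate. By H\"older's inequality and eq.~(\ref{local}),
\begin{eqnarray*}
\int h_{11}^{4/3}h_{22}^{2/3}\dd\mu
&\le&K^n\big(\|H_{11}\|^2\|H_{22}\|\big)^{\frac{2(1-\theta)}3}
\big(\|H_{12}\|\|H_{21}\|\|H_{11}\|\big)^{\frac{2\theta}3}\\
&\le&1.05\,K^n\,\delta^{2\theta/3}.
\end{eqnarray*}
On the other hand, $h_{22}^{2/3}\ge h_{11}^{2/3}-|h_{11}-h_{22}|^{2/3}$, and the $L^2$ norm of $h_{11}-h_{22}$ is at most $\|H_{11}-H_{22}\|$. Hence
\begin{equation*}
\int h_{11}^{4/3}h_{22}^{2/3}\dd\mu\ge\|H_{11}\|^2-\|H_{11}\|^{4/3}\|H_{11}-H_{22}\|^{2/3}\ge0.8 .
\end{equation*}
In every case we conclude that
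\begin{equation*}
\delta\ge\min\big\{10^{-4},(2K^n)^{-3/(2\theta)}\big\},
\end{equation*}
and this is at least $e^{-bn}$ for a suitable $b$ independent of $n$ and $d$.
\end{proof}

\chapter{One mode channels and two mode states}\label{ch3}

\section{Introduction}

In this chapter we show that the cubic inequality detects the true threshold. A one mode Gaussian channel acts on covariance matrices by $V\longmapsto XVX^T+Y$. We set $\tau=\det X$ and $y=\sqrt{\det Y}$. Complete positivity means $Y+i(1-\tau)\sigma\ge0$, and it implies $y\ge|1-\tau|$.

\begin{definition}
The \textbf{noise parameter} of a one mode Gaussian channel $\Phi$ with $\tau>0$, and that of a two mode Gaussian state $\rho$ with $\det C<0$, are
\begin{equation*}
\varepsilon(\Phi)=\sqrt{\frac{y^2-(1-\tau)^2}{4\tau}},\qquad
\varepsilon(\rho)=\sqrt{\frac{\det(V+i\sigma)}{-4\det C}} .
\end{equation*}
In the remaining cases we set $\varepsilon=\infty$.
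\end{definition}

It is known that $\Phi$ is entanglement breaking \cite{Holevo}, and that $\rho$ is separable \cite{Simon}, exactly when $\varepsilon\ge1$. For the symmetric states of \S\ref{secSym}, $\varepsilon$ is the parameter of Lund and Ralph \cite{LundRalph}, who observed that a standard distillation protocol leaves it unchanged. Fiur\'a\v sek \cite{Fiurasek} found a protocol which turns $\varepsilon$ into $\varepsilon^2$ in the limit of infinitely many copies.

\section{Characterisation of the threshold}

\begin{theorem}\label{threshold}
Let $\mathcal X$ be a one mode Gaussian channel or a two mode Gaussian state, with noise parameter $\varepsilon$.
\begin{enumerate}
\item If $\varepsilon>\sqrt3/2$, then eqs.~$(\ref{B1})$ and $(\ref{B2})$ hold for $\mathcal X$. In particular $\Rate(\mathcal X)<\infty$, and $f_d(\mathcal X^{\otimes n})<1$ for all $n\ge1$ and $d\ge2$.
\item If $\varepsilon<\sqrt3/2$, then $f_d(\mathcal X)=1$ for all $d$. In particular $\Rate(\mathcal X)=\infty$.
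\end{enumerate}
\end{theorem}

The next consequence shows that the limit in the protocol of \cite{Fiurasek} can not be avoided when the threshold is crossed.

\begin{corollary}
Let $\rho$ and $\rho'$ be two mode Gaussian states with $\varepsilon(\rho')<\sqrt3/2<\varepsilon(\rho)$, and fix $n$. Then $\rho'$ is not a trace norm limit of states obtained from $\rho^{\otimes n}$ by local operations, classical communication and postselection.
\end{corollary}

\begin{proof}
Some local filter gives $\rho'$ a fidelity with $\Omega_2$ larger than $1-e^{-bn}$. The same filter does so for every state close enough to $\rho'$. By eq.~(\ref{B2}), no such state is obtained from $\rho^{\otimes n}$.
\end{proof}

For the proof of Theorem \ref{threshold} we reduce $\mathcal X$ to a normal form. For $c>0$, let $T_c$ be the Gaussian map with $k_A=k_B=1$, $q(\alpha,\beta)=c\,\alpha\beta$ and $L=I$. Denoting by $(s,t)$ the variables of $\Fo_2$, we have
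\begin{equation*}
T_c(e_\alpha,e_\beta)(s,t)=e^{c\alpha\beta+\alpha s+\beta t}.
\end{equation*}

\begin{lemma}\label{normal}
Every two mode Gaussian state $\rho$ with $\det C<0$ determines a one mode Gaussian channel $\Phi$ such that $\varepsilon(\Phi)=\varepsilon(\rho)$ and $f_d(\rho^{\otimes n})=f_d(\Phi^{\otimes n})$ for all $d$ and $n$.

If $\Phi$ is a one mode Gaussian channel with $0<\varepsilon<\infty$, then $f_d(\Phi^{\otimes n})=f_d(T_c^{\otimes n})$ for all $d$ and $n$, where $c=1/\varepsilon$.
\end{lemma}

\begin{proof}
After a local Gaussian unitary we have $A=aI$. Here $a>1$, since a pure marginal would force $C=0$. Let $Z=\mathrm{diag}(1,-1)$, and set
\begin{equation*}
X=C^TZ/\sqrt{a^2-1},\qquad Y=B-aXX^T .
\end{equation*}
The Schur complement of the first block of $V+i\sigma$ is $Y+i(1-\tau)\sigma$, where $\tau=\det X=-\det C/(a^2-1)$. So $(X,Y)$ defines a channel $\Phi$, and
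\begin{equation*}
\det(V+i\sigma)=(a^2-1)\big(y^2-(1-\tau)^2\big).
\end{equation*}
This gives $\varepsilon(\Phi)=\varepsilon(\rho)$. Comparing covariance matrices, we see that $\rho=(\mathrm{id}\otimes\Phi)(|\psi\rangle\langle\psi|)$, where $\psi$ is the two mode squeezed vacuum with diagonal blocks $aI$. All the Schmidt coefficients of $\psi$ are nonzero. Hence the vectors $(K_A\otimes I)\psi^{\otimes n}$ are dense in $\C^d\otimes\Fo_n$, and the first claim follows.

For the second claim, note that $\tau>0$ and $Y>0$. Composing $\Phi$ with Gaussian unitaries, we can assume $X=\sqrt\tau I$ and $Y=yI$, with no displacement. Let $G=(y+\tau+1)/2$. The coherent state of amplitude $\bar\alpha$ is mapped to the state with Husimi function $G^{-1}\exp(-|\beta-\sqrt\tau\bar\alpha|^2/G)$. Passing from the diagonal to the whole kernel as in Lemma \ref{gram}, we get
\begin{equation*}
\big\langle e_{\beta'},\Phi(|e_{\bar\alpha'}\rangle\langle e_{\bar\alpha}|)\,e_\beta\big\rangle
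=\frac1G\exp\Big(a_1\bar\alpha'\alpha+a_2\bar\beta'\beta+\frac{\sqrt\tau}G\big(\alpha\beta+\bar\alpha'\bar\beta'\big)\Big),
\end{equation*}
where $a_1=(y+1-\tau)/2G$ and $a_2=(y-1+\tau)/2G$ are positive. Since $\sqrt\tau/(G\sqrt{a_1a_2})=c$, the right hand side equals
\begin{equation*}
\frac1G\big\langle T_c(e_{\sqrt{a_1}\alpha'},e_{\sqrt{a_2}\beta'}),\,T_c(e_{\sqrt{a_1}\alpha},e_{\sqrt{a_2}\beta})\big\rangle .
\end{equation*}
Now take the input $\sum_i|i\rangle\otimes\bar F_i$, where the bar conjugates the Taylor coefficients, and take $K_B=\sum_j|j\rangle\langle g_j|$. For $F_i,g_j\in\E_1$, the resulting fidelity is the quotient in eq.~(\ref{fidT}) for the functions $F_i(\sqrt{a_1}\,\cdot)$ and $g_j(\sqrt{a_2}\,\cdot)$. These dilations are bijections of the dense subspace $\E_1$, so $f_d(\Phi)=f_d(T_c)$. Tensor powers are treated in the same way.
\end{proof}

\begin{proposition}\label{optimal}
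If $c>2/\sqrt3$, then $f_d(T_c)=1$ for all $d$.
\end{proposition}

The proof of Proposition \ref{optimal} uses different methods, and we postpone it to \S\ref{secCode}.

\medskip
\begin{proof}[Proof of Theorem \ref{threshold}]
If $\varepsilon=\infty$, then $f_d(\mathcal X^{\otimes n})\le1/d$ and item 1 is trivial. Otherwise, by Lemma \ref{normal} we can assume that $\mathcal X$ is a channel.

Let $\sqrt3/2<\varepsilon<\infty$ and $c=1/\varepsilon$. For the map $T_c$ define
\begin{equation*}
P(\bv)=\frac{q(\bv^\sharp)-q(\bv)}2=\frac c2\sum_{j\in\Z/3\Z}\alpha_j(\beta_{j+1}-\beta_j),
\qquad P'(\bv^\sharp)=-P(\bv).
\end{equation*}
Then eq.~(\ref{Q}) holds. The cyclic permutation matrix $J$ satisfies $\|J-I\|=|e^{2\pi i/3}-1|=\sqrt3$. Therefore
\begin{equation*}
\|P'\|=\|P\|\le c\sqrt3/2<1 .
\end{equation*}
Item 1 follows from Proposition \ref{abstract} and Lemma \ref{normal}.

If $0<\varepsilon<\sqrt3/2$, item 2 follows from Proposition \ref{optimal} and Lemma \ref{normal}. If $\varepsilon=0$, we add a small random Gaussian displacement at the output, which gives a channel with $0<\varepsilon<\sqrt3/2$. This local operation can not increase $f_d$, and the proof is complete.
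\end{proof}

\section{Examples}

\subsection{Displacement noise and thermal noise}

The channel which adds $\bar n$ photons by random Gaussian displacements has $\tau=1$ and $y=2\bar n$, so that $\varepsilon=\bar n$. Its postselected rate is infinite for $\bar n<\sqrt3/2$ and finite for $\bar n>\sqrt3/2$. By \cite{GDCZ}, the rate remains positive as long as $\bar n<1$.

An attenuator or amplifier with gain $\tau$, whose environment contains $\bar n$ thermal photons, has $y=|1-\tau|(2\bar n+1)$. Its postselected rate is finite if
\begin{equation*}
4(1-\tau)^2\,\bar n(\bar n+1)>3\tau ,
\end{equation*}
and infinite under the opposite strict inequality.

For a general channel with $\tau>0$ the threshold is $y=|1-e^{2\pi i/3}\tau|$. It lies between the boundary $y=|1-\tau|$ of complete positivity and the boundary $y=1+\tau$ of entanglement breaking.

\subsection{Symmetric two mode states}\label{secSym}

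Let $A=B=aI$ and $C=\gamma Z$, with $\gamma>0$. Then $\varepsilon=(a^2-\gamma^2-1)/2\gamma$. Let $\Sigma$ be the covariance matrix of a two mode squeezed vacuum, with diagonal blocks $\sqrt{1+x^2}\,I$ and off diagonal blocks $xZ$, $x\in\R$. For $0<\vartheta\le\pi/2$, we have $\Sigma<V_\vartheta$ if and only if
\begin{equation*}
|x+i|+|\gamma e^{i\vartheta}-x|<a .
\end{equation*}
The minimum over $x$ of the left hand side is $|\gamma e^{i\vartheta}+i|=\sqrt{1+\gamma^2+2\gamma\sin\vartheta}$. It is smaller than $a$ exactly when $\varepsilon>\sin\vartheta$.

Thus condition (\ref{H}) holds on the whole range $\varepsilon>\sqrt3/2$. With an angle $\vartheta<\pi/3$ it would also hold for some states with $\varepsilon<\sqrt3/2$, whose rate is infinite. So the angle in Theorem \ref{main} is optimal.

\section{Proof of Proposition \ref{optimal}}\label{secCode}

For $H\in\Fo_2$ we write $H_{m,m'}=\partial_s^m\partial_t^{m'}H(0)$, so that $\|H\|^2=\sum|H_{m,m'}|^2/(m!\,m'!)$. For $F,g\in\E_1$ we have
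\begin{equation}\label{coef}
T_c(F,g)_{m,m'}=\sum_{p\ge0}\frac{c^p}{p!}\,F^{(m+p)}(0)\,g^{(m'+p)}(0).
\end{equation}
Fix $\lambda$ with $\lambda^2>2c$. The inequalities
\begin{equation*}
|F^{(m)}(0)|\le\lambda^{-m}\sqrt{m!}\,\|F(\lambda\,\cdot)\|,\qquad(m+p)!\le2^{m+p}\,m!\,p!
\end{equation*}
show that eq.~(\ref{coef}) defines a bilinear map into $\Fo_2$, which is bounded for the norms $\|F(\lambda\,\cdot)\|$ and $\|g(\lambda\,\cdot)\|$. Both $\E_1$ and the polynomials are dense for these norms. So the supremum in eq.~(\ref{fidT}) can be taken over the polynomials, or over all the entire functions of order less than $2$. For such functions eq.~(\ref{coef}) gives
\begin{equation}\label{deriv}
T_c(F',g)=\partial_sT_c(F,g),\qquad T_c(F,g')=\partial_tT_c(F,g).
\end{equation}

Since $c\cos(\pi/6)>1$, we can fix $\eta$ and $\vartheta$ such that
\begin{equation}\label{angles}
\pi/6<\pi\eta<\vartheta<\pi/2,\qquad c\cos\vartheta>1 .
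\end{equation}
For $j\in\{0,1\}$ and $R\ge1$, define
\begin{equation*}
F_j^R(z)=\sum_{l\ge0}\frac{(Rz)^{3l+j}}{l!\,\Gamma(\eta(3l+j)+1)},\qquad
G_j^R(z)=\sum_{l\ge0}\frac{(-1)^l(Rz)^{3l+j}}{l!\,\Gamma(\eta(3l+j)+1)} .
\end{equation*}
These are functions of Wright type, of order $1/(\eta+1/3)<2$. Their photon numbers lie in residue classes, as in the rotation symmetric codes of \cite{GCB}. We will study them by the classical method of Mellin-Barnes integrals \cite{PK}. Let $\Theta(s,t)=e^{-st/c}$, which belongs to $\Fo_2$ because $c>1$.

\begin{lemma}\label{MB}
There are constants $\lambda_0,\lambda_1,C_1>0$ and $\delta<1$, independent of $R$, such that
\begin{equation*}
R^2\,T_c(F_i^R,G_j^R)=\delta_{ij}\lambda_j\,\Theta+R^{-1/2}E^{ij,R}\qquad i,j\in\{0,1\},
\end{equation*}
where $|E^{ij,R}_{m,m'}|\le C_1\delta^{m+m'}\sqrt{m!\,m'!}$ for all $m,m'\ge0$.
\end{lemma}

\begin{proof}
Let $H=T_c(F_i^R,G_j^R)$. If $m-i\not\equiv m'-j \pmod 3$, then both $H_{m,m'}$ and $\delta_{ij}\Theta_{m,m'}$ vanish. So we assume $m-i\equiv m'-j$, and we set $\nu=(m+m')/2$. Define the meromorphic functions
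\begin{equation*}
W_j(x)=\frac{\Gamma(x+1)}{\Gamma\big(\frac{x-j}3+1\big)\,\Gamma(\eta x+1)},
\end{equation*}
\begin{equation*}
\Psi(p)=\frac{c^p\,R^{2\nu+2p}\,W_i(m+p)\,W_j(m'+p)}{\Gamma(p+1)}\cdot
\frac{\pi/3}{\sin\frac\pi3(m'+p-j)} .
\end{equation*}

We first locate the poles of $\Psi$, which can only be integers. The poles of $W_j$ are simple, and they lie among the negative integers not congruent to $j$ modulo $3$. If $p\equiv j-m'$, then both factors $W$ are regular at $p$. The simple pole coming from the sine is cancelled by $1/\Gamma(p+1)$ when $p<0$. When $p\ge0$, its residue is the $p$-th term of eq.~(\ref{coef}), and these are all the nonzero terms of that sum.

If $p\not\equiv j-m'$, the sine does not vanish. If one factor $W$ has a pole at $p$, then $p<0$ and $1/\Gamma(p+1)$ has a zero there. So $\Psi$ can be singular only if both factors have a pole, which requires $p\le-1-\max(m,m')$. Such a point lies to the right of the line
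\begin{equation*}
\mathcal L=\{p\in\C\mid\re p=-\nu-5/4\}
\end{equation*}
only if $m=m'$ and $p=-m-1$. In this case $i=j$. As $z\to0$ we have
\begin{equation*}
W_j(-1+z)\sim\frac1{z\,\Gamma(\frac{2-j}3)\Gamma(1-\eta)},\qquad
\frac1{\Gamma(-m+z)}\sim(-1)^m\,m!\,z ,
\end{equation*}
and $\sin\frac\pi3(-1-j)=-\sqrt3/2$ for both values of $j$. Since $\Theta_{m,m}=(-1/c)^mm!$, the residue at $p=-m-1$ is $-R^{-2}\lambda_j\Theta_{m,m}$, where
\begin{equation*}
\lambda_j=\frac{2\pi}{3\sqrt3\,c\,\Gamma(\frac{2-j}3)^2\,\Gamma(1-\eta)^2}>0 .
\end{equation*}

We next estimate $\Psi$. Let
\begin{equation*}
S(z)=\re z\,\log|z|-|\im z|\,|\arg z|-\re z,\qquad|\arg z|\le\pi ,
\end{equation*}
with $S(0)=0$. For fixed $t>0$ and $a\in\R$, one checks directly that
\begin{gather}
S(z)+S(-\bar z)=-\pi|\im z|,\qquad S(tz)=tS(z)+t\log t\,\re z,\label{S1}\\
S(z+a)=S(z)+O\big(\log(2+|z|)\big).\label{S2}
\end{gather}
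We write $\lesssim$ for an inequality which holds up to a factor of polynomial growth in the variables involved. Stirling's formula and the reflection formula give $|1/\Gamma(z+1)|\lesssim e^{-S(z)}$ on $\C$, and $|\Gamma(z+1)|\lesssim e^{S(z)}$ if $\mathrm{dist}(z,\Z)\ge1/4$. Hence, for a real constant $\ell$,
\begin{equation}\label{West}
|W_j(x)|\lesssim\exp\big((\tfrac23-\eta)S(x)+\ell\re x\big)\qquad\text{if }\mathrm{dist}(x,\Z)\ge1/4 .
\end{equation}
Put $u=|\im p|$. If $\mathrm{dist}(p,\Z)\ge1/4$, the last factor of $\Psi$ is $O(e^{-\pi u/3})$.

Fix $m$, $m'$ and $R$ for the moment, and let $p$ lie on a circle $|p|=N+1/2$, $N\in\mathbb N$, to the right of $\mathcal L$. There $u|\arg p|\le\pi u/2+O(1)$. Setting $\eta'=2\eta-1/3$, we get from eqs.~(\ref{S2}) and (\ref{West})
\begin{equation*}
|\Psi(p)|\lesssim\exp\Big(-\eta'\re p\,\log|p|+O(|\re p|)-\big(\tfrac13-\tfrac{\eta'}2\big)\pi u\Big).
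\end{equation*}
As $0<\eta'<2/3$, this tends to zero exponentially in $N$. We can therefore close the line $\mathcal L$, oriented upwards, to the right. By the residue theorem,
\begin{equation}\label{res}
\big|H_{m,m'}-R^{-2}\delta_{ij}\lambda_j\Theta_{m,m'}\big|=\frac1{2\pi}\Big|\int_{\mathcal L}\Psi(p)\dd p\Big| .
\end{equation}

It remains to bound this integral uniformly in $m$, $m'$ and $R$. For $p\in\mathcal L$, the points $x=m+p$ and $x'=m'+p$ have real parts in $\frac14+\frac12\Z$, and $x=-\bar x'-5/2$. Eqs.~(\ref{S1}), (\ref{S2}) and (\ref{West}) give
\begin{equation*}
|W_i(x)W_j(x')|\lesssim e^{-(2/3-\eta)\pi u},
\end{equation*}
where the omitted factor is a fixed polynomial in $\nu$ and $u$. Rotating the path of Euler's integral by the angle $\pm\vartheta$, we have
\begin{equation*}
|\Gamma(z)|\le e^{-\vartheta|\im z|}\,\Gamma(\re z)\,(\cos\vartheta)^{-\re z}\qquad\re z>0 .
\end{equation*}
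So, by the reflection formula,
\begin{equation*}
\frac1{|\Gamma(p+1)|}\le e^{\pi u}|\Gamma(-p)|\le e^{(\pi-\vartheta)u}\,\Gamma(\nu+\tfrac54)\,(\cos\vartheta)^{-\nu-5/4}.
\end{equation*}
Moreover $\Gamma(\nu+\frac54)\lesssim\Gamma(\nu+1)\le\sqrt{m!\,m'!}$, by the logarithmic convexity of $\Gamma$. Collecting these bounds, we find on $\mathcal L$
\begin{equation*}
|\Psi(p)|\lesssim R^{-5/2}\,(c\cos\vartheta)^{-\nu}\,e^{-(\vartheta-\pi\eta)u}\,\sqrt{m!\,m'!}\,.
\end{equation*}
By eq.~(\ref{angles}), the two exponential factors absorb any polynomial in $\nu$ and $u$. Inserting this in eq.~(\ref{res}) proves the lemma, with any $\delta$ such that $(c\cos\vartheta)^{-1/2}<\delta<1$.
\end{proof}

Lemma \ref{MB} already shows that $f_2(T_c)=1$. The next lemma says that the derivatives of $\Theta$ reproduce the original map, so that the construction can be repeated.

\begin{lemma}\label{self}
Let $\kappa=\sqrt{c^2-1}$. For polynomials $\phi$ and $\chi$, define
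\begin{equation*}
\widetilde T(\phi,\chi)=\phi(\kappa\partial_s)\,\chi(-\kappa\partial_t)\,\Theta .
\end{equation*}
Then, for all polynomials $\phi_1,\phi_2,\chi_1,\chi_2$,
\begin{equation*}
\big\langle\widetilde T(\phi_1,\chi_1),\widetilde T(\phi_2,\chi_2)\big\rangle
=\frac{c^2}{\kappa^2}\big\langle T_c(\phi_1,\chi_1),T_c(\phi_2,\chi_2)\big\rangle .
\end{equation*}
\end{lemma}

\begin{proof}
A Gaussian integration, first in $s$ and then in $t$, gives
\begin{equation*}
\|\Theta(\cdot+s_0,\cdot+t_0)\|^2=\frac{c^2}{\kappa^2}\exp\frac{|s_0|^2+|t_0|^2-2c\re(s_0t_0)}{\kappa^2}.
\end{equation*}
For $s_0=\kappa\alpha$ and $t_0=-\kappa\beta$, the exponential equals $\|T_c(e_\alpha,e_\beta)\|^2$. Both $\Theta(\cdot+\kappa\alpha,\cdot-\kappa\beta)$ and $T_c(e_\alpha,e_\beta)$ are holomorphic functions of $(\alpha,\beta)$ with values in $\Fo_2$. Their kernels of scalar products are determined by the diagonal, so they too are proportional. Differentiating these kernels at the origin gives the claim for monomials, and hence for all polynomials.
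\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
Let $\phi_1,\dots,\phi_d$ and $\chi_1,\dots,\chi_d$ be polynomials for which the denominator in eq.~(\ref{fidT}) is nonzero. For $i,j\in\{0,1\}$ and $1\le a,a'\le d$, consider the two families of $2d$ functions
\begin{equation*}
F_{(i,a)}=\phi_a(\kappa\partial)F_i^R,\qquad
g_{(j,a')}=R^2\lambda_j^{-1}\,\chi_{a'}(-\kappa\partial)G_j^R .
\end{equation*}
By the bound in Lemma \ref{MB}, each fixed derivative of $E^{ij,R}$ is bounded in $\Fo_2$ uniformly in $R$. Using eq.~(\ref{deriv}), we get
\begin{equation*}
T_c(F_{(i,a)},g_{(j,a')})\longrightarrow\delta_{ij}\,\widetilde T(\phi_a,\chi_{a'})\qquad\text{in }\Fo_2\text{, as }R\to\infty .
\end{equation*}
By Lemma \ref{self}, the quotient in eq.~(\ref{fidT}) for these families tends to
\begin{equation*}
\frac{4\big\|\sum_a\widetilde T(\phi_a,\chi_a)\big\|^2}{2d\cdot2\sum_{a,a'}\|\widetilde T(\phi_a,\chi_{a'})\|^2}
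=\frac{\big\|\sum_aT_c(\phi_a,\chi_a)\big\|^2}{d\sum_{a,a'}\|T_c(\phi_a,\chi_{a'})\|^2}.
\end{equation*}
Hence $f_{2d}(T_c)\ge f_d(T_c)$. Since $f_1(T_c)=1$, we have $f_d(T_c)=1$ whenever $d$ is a power of $2$. For any other $d$, take a power of two $d'>d$ and filtered states converging to $\Omega_{d'}$. Projecting both sides onto the first $d$ basis vectors gives states converging to $\Omega_d$.
\end{proof}

\chapter{Conclusions}

Entangled two mode Gaussian states, and one mode Gaussian channels which do not break entanglement, fall into two regimes separated by $\varepsilon=\sqrt3/2$. Above this value, postselection yields only a finite amount of entanglement per copy, and the error decreases at most exponentially with the number of copies. Below it, neither restriction survives. The obstruction is not visible through partial transposition, since the states with $\sqrt3/2<\varepsilon<1$ are distillable. Its constant is half the distance between the identity and a cyclic permutation of three objects.

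Three questions remain open. The first is the behaviour at $\varepsilon=\sqrt3/2$, where the forms used in the proof of Theorem \ref{threshold} have norm one and eq.~(\ref{angles}) has no solution. The second is the exact value of the rate in the finite regime, as we have made no attempt to optimise $K$ and $\theta$. The third is a necessary and sufficient criterion for an arbitrary number of modes, for which we have proved only that condition (\ref{H}) is sufficient.

Finally, we stress that Proposition \ref{optimal} serves to show that the converse theorem is sharp. It gives no lower bound on the probability of success, and it is not meant as a practical protocol.

\begin{thebibliography}{99}

\bibitem{BDSW} C.~H.~Bennett, D.~P.~DiVincenzo, J.~A.~Smolin, W.~K.~Wootters, \emph{Mixed-state entanglement and quantum error correction}, Phys. Rev. A \textbf{54} (1996) 3824.

\bibitem{Blandino} R.~Blandino, M.~Barbieri, P.~Grangier, R.~Tualle-Brouri, \emph{Noiseless linear amplification and quantum channels}, arXiv:1407.6798.

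\bibitem{Carteret} H.~A.~Carteret, \emph{Noiseless quantum circuits for the Peres separability criterion}, Phys. Rev. Lett. \textbf{94} (2005) 040502.

\bibitem{Fiurasek} J.~Fiur\'a\v sek, \emph{Distillation and purification of symmetric entangled Gaussian states}, arXiv:1011.0824.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GDCZ} G.~Giedke, L.-M.~Duan, J.~I.~Cirac, P.~Zoller, \emph{Distillability criterion for all bipartite Gaussian states}, Quantum Inf. Comput. \textbf{1} (2001) 79.

\bibitem{GCB} A.~L.~Grimsmo, J.~Combes, B.~Q.~Baragiola, \emph{Quantum computing with rotation-symmetric bosonic codes}, Phys. Rev. X \textbf{10} (2020) 011058.

\bibitem{Holevo} A.~S.~Holevo, \emph{Quantum Systems, Channels, Information}, 2nd ed., De Gruyter, 2019, chapter 12.

\bibitem{HHH} M.~Horodecki, P.~Horodecki, R.~Horodecki, \emph{General teleportation channel, singlet fraction, and quasidistillation}, Phys. Rev. A \textbf{60} (1999) 1888.

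\bibitem{JRW} K.~Ji, B.~Regula, M.~M.~Wilde, \emph{Postselected communication over quantum channels}, arXiv:2308.02583.

\bibitem{Kent} A.~Kent, \emph{Entangled mixed states and local purification}, Phys. Rev. Lett. \textbf{81} (1998) 2839.

\bibitem{LMP} N.~Linden, S.~Massar, S.~Popescu, \emph{Purifying noisy entanglement requires collective measurements}, Phys. Rev. Lett. \textbf{81} (1998) 3279.

\bibitem{LundRalph} A.~P.~Lund, T.~C.~Ralph, \emph{Continuous-variable entanglement distillation over a general lossy channel}, Phys. Rev. A \textbf{80} (2009) 032309.

\bibitem{Micuda} M.~Mi\v cuda, I.~Straka, M.~Mikov\'a, M.~Du\v sek, N.~J.~Cerf, J.~Fiur\'a\v sek, M.~Je\v zek, \emph{Noiseless loss suppression in quantum optical communication}, arXiv:1206.2852.

\bibitem{PK} R.~B.~Paris, D.~Kaminski, \emph{Asymptotics and Mellin-Barnes Integrals}, Cambridge University Press, 2001.

\bibitem{PLOB} S.~Pirandola, R.~Laurenza, C.~Ottaviani, L.~Banchi, \emph{Fundamental limits of repeaterless quantum communications}, Nat. Commun. \textbf{8} (2017) 15043.

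\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Regula} B.~Regula, \emph{Tight constraints on probabilistic convertibility of quantum states}, arXiv:2112.11321.

\bibitem{RLW} B.~Regula, L.~Lami, M.~M.~Wilde, \emph{Overcoming entropic limitations on asymptotic state transformations through probabilistic protocols}, arXiv:2209.03362.

\bibitem{SvL} E.~Shchukin, P.~van Loock, \emph{Separability rigidity of Gaussian states under positive domination}, arXiv:2609.36336.

\bibitem{Simon} R.~Simon, \emph{Peres-Horodecki separability criterion for continuous variable systems}, Phys. Rev. Lett. \textbf{84} (2000) 2726.

\bibitem{WTB} M.~M.~Wilde, M.~Tomamichel, M.~Berta, \emph{Converse bounds for private communication over quantum channels}, IEEE Trans. Inf. Theory \textbf{63} (2017) 1792.

\bibitem{Winnel} M.~S.~Winnel, J.~J.~Guanzon, N.~Hosseinidehaj, T.~C.~Ralph, \emph{Achieving the ultimate end-to-end rates of lossy quantum communication networks}, arXiv:2203.13924.

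\end{thebibliography}

\end{document}
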